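# Critical percolation clusters as eigenmodes of random geometric graphs in 1D

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the highly degenerate level $E=1$ of the adjacency model on one-dimensional random geometric graphs. This level has so far been attributed to orbits, i.e., to nodes with identical neighborhoods. We prove that its eigenmodes are the clusters of a critical two-dimensional percolation model, and we obtain its exact weight for every mean degree $2z$. For large $z$ the weight tends to $3/8$, whereas orbits supply only $1/3$. The extension of the modes has a scale-free distribution up to the order of $z^2$ nodes. On $N$ nodes with $z\gg\sqrt N$, of the order of $z^2/N$ modes span a finite fraction of the system in every choice of basis. We also prove a power-law suppression of the density of states next to the level.

## 1 Introduction

Electrons in a wire and vibrations of a chain are trapped by even weak randomness. Anderson's discovery of this mechanism [1] led to the general result that disorder localizes the eigenmodes of one-dimensional systems [2]. A conservation law softens this statement, because it protects the modes with the longest wavelengths [3].

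In a spatial network, the disorder lies in the connections. The basic model is the random geometric graph (RGG), where randomly placed nodes are linked when they are close [4]. Its spectrum has discrete peaks. Nyberg et al. traced them to orbits and showed that in one dimension these account for a third of all eigenvalues at large mean degree [5]. Dettmann and Knight extended the count to higher dimensions [6], and Hirsch et al. proved central limit theorems for linear eigenvalue statistics [7].

Schaefer and Drossel studied the localization of the eigenmodes numerically, first in one dimension [8] and then in two [9]. They concluded that the Laplace matrix has system-spanning modes because of its conservation law, while the modes of the adjacency matrix are localized. The largest participation ratios of the adjacency model in one dimension occur at the peak $E=1$. They were explained as superpositions of orbits produced by the diagonalization routine. A funnel-shaped depletion around the peak was also observed.

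In this work, we replace this description of the peak by an exact solution. We determine all of its eigenvectors (Lemma 1), its weight (Theorems 1 and 2), the extension of its modes (Theorem 3), and a bound on the density of states around it (Theorem 4). A finite fraction of the modes turn out not to be superpositions of orbits, and the adjacency model has system-spanning modes that no change of basis removes.

Our tools come from the dense $O(1)$ loop model. Loop densities on cylinders were obtained by the Bethe ansatz by Povolotsky [10] and, for odd circumference, by Povolotsky and Trofimova [11]. The number $3/8$ is known in that model as a connection probability [12, 13]. To our knowledge, neither the model nor this number has been related to the spectrum of an RGG before.

## 2 Models

We place $N$ independent uniform nodes $x_i$ on a circle and link two of them if their distance is less than a fraction $r<1/2$ of the circumference. We scale the circumference to $N$. The density is then 1, the connectivity radius is $z=Nr$, and an arc of length $\ell$ contains about $\ell$ nodes.

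As in [8], the adjacency model (AM) is the eigenvalue problem $E\psi=-A\psi$ for the adjacency matrix $A$. Its eigenspace at $E=1$ is
$$K=\ker(A+I)=\Big\{\psi:\ \sum_{j:\,|x_j-x_i|<z}\psi_j=0\ \text{ for all } i\Big\}.$$
Two consecutive nodes at distance $x<z$ form an orbit if two further intervals of length $x$ are empty. For $N\to\infty$, orbits therefore supply
$$m_{\rm orb}(z)=\int_0^z e^{-3x}\,dx=\tfrac13\left(1-e^{-3z}\right)$$
modes per node [5].

We also use a lattice version, in which each site of $\mathbb Z$ is occupied independently with probability $\varepsilon$ and the radius is $M+\frac12$. For $\varepsilon=z/M$ and $M\to\infty$, it converges after rescaling to the RGG on a Poisson process of density 1.

Below, $c$ and $C$ are positive absolute constants whose values may change from line to line.

## 3 Methods

### 3.1 Measure of localization

In a degenerate eigenspace, participation ratios depend on the basis. We therefore let $K_\ell$ be the span of all vectors in $K$ that are supported in some arc of length $\ell$, and define
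$$D(\ell)=\dim K-\dim K_\ell .$$
Every basis of $K$ contains at least $D(\ell)$ modes that fit into no arc of length $\ell$. The smallest $\ell$ with $D(\ell)=0$ is the localization length $\ell^*$ of the level.

### 3.2 Orbits and clusters

A *gap* is the open arc between two consecutive nodes. For every node $i$, we join the gaps containing $x_i-z$ and $x_i+z$ by a *bridge*. The connected components of the resulting graph of gaps are called *clusters*. For a function $F$ on the gaps, put
$$(\partial F)_i=F(x_i^+)-F(x_i^-),\qquad(\delta F)_i=F(x_i+z)-F(x_i-z).$$
The sum over a neighborhood telescopes, so that
$$(A+I)\,\partial F=\delta F.\tag{1}$$
This is the classical reduction of a matrix with consecutive ones to an incidence matrix [14].

**Lemma 1.** *Almost surely, $K$ is spanned by the vectors $\partial\mathbf 1_{\mathcal C}$, where $\mathcal C$ runs over the clusters, and $\dim K$ is the number of clusters minus one. At least one cluster winds around the circle. For $\ell<N-2z$, the number of clusters that fit into no arc of length $\ell$ is $D(\ell)+1$.*

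*Proof.* Unroll the circle. Every real $\psi$ can be written as $\partial F$ with $F(x+N)=F(x)+S$, where $S=\sum_i\psi_i$. By (1), $\psi\in K$ if and only if $\delta F=0$.

We show that $\delta F=0$ forces $S=0$. The function $G(y)=F(y-z/2)+F(y+z/2)$ jumps only at the distinct points $x_i\pm z/2$. Since $F(x_i-z)=F(x_i+z)$, the two jumps that belong to one node have the same initial value and the same final value. The crossings of any level by $G$ thus come in pairs. If $S\ne0$, however, $G$ tends to infinities of opposite sign at the two ends of the line and crosses a generic level an odd number of times.

Hence $K$ consists of the vectors $\partial F$ with $F$ constant on clusters, and only constant $F$ give zero. If no cluster wound around the circle, we could choose $F$ constant on the unrolled clusters with $S=1$, which was just excluded.

Finally, if $\partial F\in K$ is supported in an arc, then $F$ is constant outside that arc. After subtracting this constant, $F$ is a combination of indicators of clusters inside the arc. So $K_\ell$ is spanned by the modes of the clusters that fit into an arc of length $\ell$. These modes are independent, because a winding cluster is not among them. ∎

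Orbits are the clusters that consist of a single gap. The simplest other mode is $(1,-1,0,1,-1)$ on a path of five nodes.

### 3.3 Relation to percolation

Write a position as $x_0+kz+t$, and call $k\in\mathbb Z$ its *layer* and $t\in\mathbb R$ its *height*. Draw each layer as a vertical line. A node at $(k,t)$ cuts line $k$, and its bridge joins lines $k-1$ and $k+1$ through this cut. Color the even layers black and the odd layers white. Black and white connections are then planar duals of each other. The picture is periodic under the *shift* $(k,t)\mapsto(k-1,t+z)$, which exchanges the colors.

For Poisson nodes, and in any region that maps injectively to the circle, the black connections form continuum percolation on $\mathbb Z\times\mathbb R$ with equal rates of cuts and bridges. This model is critical. We use its box-crossing property, established by Duminil-Copin, Li and Manolescu ([15], Theorem 1.5 and Sec. 5, with $q=1$):

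> **(RSW)** For large rectangles of bounded aspect ratio, the probability of a crossing in a given color and direction is bounded away from 0 and 1.

We also use the Harris and van den Berg–Kesten (BK) inequalities [16].

**Counting principle.** The number of clusters equals the sum of $1/|\mathcal C|$ over all gaps, where $|\mathcal C|$ is the number of gaps in the cluster of the given gap. Clusters with $|\mathcal C|>n$ contribute less than $1/n$ per gap. The event $|\mathcal C|=n$ is decided, up to arbitrarily small probability, in a bounded part of the picture.

The mean number of clusters per node therefore converges whenever the picture seen from a typical node converges in distribution. The limit is the number of finite clusters per node in the limiting picture. Moving one node changes $\dim K$ by at most 2, so the Efron–Stein inequality gives $\operatorname{Var}(\dim K)\le2N$. In particular, at fixed $z$, the ratio $\dim K/N$ converges in probability to a continuous function $m(z)$.

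**Loops.** In the lattice version, regard site $i$ as a square with corners $i\pm\frac12$ and $i\pm(M+\frac12)$. The map $(\alpha,\beta)\mapsto\frac12+\alpha(M+1)+\beta M$ identifies these squares with $\mathbb Z^2$ wrapped on a cylinder of circumference $L=2M+1$. Draw the short diagonal if the site is empty and the long diagonal if it is occupied. The clusters are the components of the diagonals.

In each square, draw the two arcs that join midpoints of sides without crossing the diagonal. They form *strands*, and the regions between strands are the clusters. One turn around the cylinder exchanges the colors, so closed strands (*loops*) and finite clusters cannot encircle it. Taking the outer boundary is thus a bijection from finite clusters to loops.

### 3.4 Loop density

Let $\zeta=e^{i\pi/3}$, $\omega=\zeta^2$, and
$$p(w)=\frac12-\frac{i\sqrt3}{2}\,\frac{\omega w+1}{\omega w-1},\qquad\text{so that}\qquad p(e^{2iu})=\frac{\sin u}{\sin(u+\pi/3)}.$$
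We have $p(1)=0$, $p(\omega w)=1/(1-p(w))$, $p(0)=\zeta$ and $p(\infty)=\bar\zeta$.

Consider a periodic row of $L=2M+1$ tiles with parameters $w_1,\dots,w_L$. With weight $p(w/w_k)$, tile $k$ is of type I and joins bottom to left and top to right. With the complementary weight it is of type II and joins bottom to right and top to left. The row defines a transfer matrix $T(w)$ on link patterns, which are the noncrossing pairings of $L$ ends with one end unpaired. By the Yang–Baxter equation, the matrices $T(w)$ commute [17].

Suppose the $w_k$ lie on an arc of the unit circle shorter than $2\pi/3$. Then some $T(w)$ has all weights in $(0,1)$. Its transitions include the rotation by one step, and the rotation combined with any operation $e_k$. Here $e_k$ joins the incoming strands $k$ and $k+1$ and starts a new arc there. Since $e_1e_3\cdots e_{L-2}$ maps all patterns to the same one, the stationary vector $\Psi$ is unique. It is fixed by every $T(w)$, is rational in the $w_k$, and is continuous in this region.

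Let $\nu(w)$ be the mean number of loops closed by one row acting on $\Psi$. With $\Delta$ the Vandermonde determinant, define
$$Z(w_1,\dots,w_L)=\frac{\det(w_k^{\lambda})_{\lambda\in\Lambda}}{\Delta(w_1,\dots,w_L)},\qquad\Lambda=\{0,1,3,4,\dots,3M-2,3M\},$$
and $\tau=Z(w_1,\dots,w_L)\,Z(w_1^{-1},\dots,w_L^{-1})$. We write $\theta=w\,d/dw$ and $\theta_j=w_j\,\partial/\partial w_j$.

**Lemma 2.** *Wherever $\tau\neq0$,*
$$\nu(w_j)=\sum_kp(w_j/w_k)+i\sqrt3\,\theta_j\log\tau.\tag{2}$$

The proof uses Stroganov's polynomials with missing exponents [18] and a Wronskian of the kind used in [10, 11, 19]. By continuity, it suffices to treat generic $w_k$.

*Proof. Step 1: linear conditions.* The function $\nu$ is rational, with at most simple poles at the points $\omega^2w_k$. We claim that
$$\nu(w_j)+\nu(\omega w_j)=\sum_k\big[1+p(w_j/w_k)-p(\omega w_j/w_k)\big],\qquad\nu(0)=\nu(\infty)=M.\tag{3}$$

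Give each loop a weight $n$. The mean number of loops is the derivative of the total weight at $n=1$. Consider two adjacent tiles with two parallel ends joined by an arc. One of their four states transports the arc to the opposite side. The other three give one and the same connection of the outer ends, and exactly one of them closes a loop. Call the weight of that state $\kappa$. If the transporting state has weight 1, the other three have total weight $(n-1)\kappa$. Transporting the arc then contributes $\kappa$ to the mean.

Stack $T(\omega w_j)$ on $T(w_j)$. In column $j$ both tiles are deterministic, and they join the two left ends by an arc. In column $k$, with $p=p(w_j/w_k)$, the transport weight is $(1-p)\cdot\frac1{1-p}=1$, and
$$\kappa=p\Big(1-\frac1{1-p}\Big)=1+p-\frac1{1-p}.$$
After one turn, the arc returns to column $j$ without closing a loop. This proves the first relation.

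At $w=0$ or $w=\infty$, the two tiles above any nearest-neighbor arc of the pattern have transport weight $\zeta\bar\zeta=1$ and $\kappa=1$. Removing the $M$ arcs one at a time proves the second relation.

*Step 2: uniqueness.* The difference of two solutions of (3) with these poles has the form $\sum_k\alpha_k\frac{\omega w+w_k}{\omega w-w_k}$ with $\sum_k\alpha_k=0$. In the limit $|w_1|\ll\dots\ll|w_L|$, the remaining equations become $\sum_k\operatorname{sgn}(j-k)\alpha_k=0$. They force $\alpha_{k+1}=-\alpha_k$, and hence $\alpha=0$ because $L$ is odd. The solution is therefore unique for generic $w_k$.

*Step 3: a solution.* Put $w=v^2$ and $w_k=v_k^2$. Call a polynomial in $v$ *admissible* if it contains no exponent divisible by 3. There are $2L$ admissible monomials of degree at most $6M+2$. Let $Q$ be the determinant of their values at the $2L$ points $\pm v_k$. Separating even and odd exponents gives
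$$Q=\text{const}\cdot\prod_kw_k^{M+3/2}\;\Delta^2\,\tau.\tag{4}$$
Since $Q\ne0$, there are unique monic admissible polynomials, an even one of degree $6M+4$ and an odd one of degree $6M+5$, that vanish at all $\pm v_k$. Their lowest terms are generically of order $v^2$ and $v$.

Combine them into a vector $Y$, and set $Y_0=Y(v)$, $Y_1=Y(\omega^2v)$ and $Y_2=Y(\omega v)$. Admissibility means $Y_0+Y_1+Y_2=0$. Writing $\wedge$ for the $2\times2$ determinant and comparing zeros and leading terms, we get
$$W:=Y_0\wedge Y_1=Y_1\wedge Y_2=Y_2\wedge Y_0=i\sqrt3\,v^3\prod_k(w^3-w_k^3).$$
The function $J(w)=\theta Y_0\wedge Y_0/W$ is rational in $w$ and vanishes at each $w_k$. The extreme terms of $Y$ give $J(0)=J(\infty)=i/(2\sqrt3)$. Define
$$H=J(\omega w)-J(\omega^2w)-J(w)=\frac{\theta Y_2\wedge Y_0-Y_2\wedge\theta Y_0}{W},\qquad\Phi(w)=\frac12\sum_k\frac{w+w_k}{w-w_k}.$$
We claim that
$$\nu(w)=\frac L2-i\sqrt3\,\big[H(w)+\Phi(w)-\Phi(\omega^2w)\big].\tag{5}$$
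The poles of $H$ at the zeros of $Y_0$ and $Y_2$ cancel those of the two $\Phi$ terms, so only the allowed poles remain. Furthermore,
$$H(w)+H(\omega w)=-2J(w),\qquad\sum_kp(w/w_k)=\frac L2-i\sqrt3\,\Phi(\omega w).$$
Together with the values of $J$, these identities show that (5) satisfies (3). By Step 2, the claim follows.

*Step 4: evaluation at $w_j$.* Replace the single point $v_j$ in $Q$ by a variable $v$. The result is an admissible polynomial of degree at most $6M+2$ that vanishes at the other $2L-1$ points. The same holds for
$$y(v)=\frac{Y(\omega v_j)\wedge Y(v)}{v^3-v_j^3},$$
because the numerator vanishes at $v_j$, $\omega v_j$ and $\omega^2v_j$. The two polynomials are thus proportional. The point $-v_j$ contributes equally by symmetry, so $\theta_j\log Q=2\,\theta\log y(v_j)$. As $v\to v_j$,
$$H=\theta\log W-2\,\frac{Y_2\wedge\theta Y_0}{Y_2\wedge Y_0}=\theta\log W-2\theta\log(v^3-v_j^3)-\theta_j\log Q+o(1).$$
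Let $\Phi_j$ be $\Phi(w_j)$ with the term $k=j$ omitted. Then
$$\begin{aligned}
\theta\log W&=\tfrac32(L+1)+\Phi(w)+\Phi(\omega w)+\Phi(\omega^2w),\\
\theta_j\log Q&=3M+\tfrac32+2\Phi_j+\theta_j\log\tau,\\
2\Phi(w)-2\theta\log(v^3-v_j^3)&\to2\Phi_j-\tfrac32 .
\end{aligned}$$
The bracket in (5) therefore tends to $\Phi(\omega w_j)-\theta_j\log\tau$, which gives (2). ∎

## 4 Results

### 4.1 Weight of the peak in the density of states

**Theorem 1.** *For every $z>0$, the fraction of modes of the AM with $E=1$ converges in probability, as $N\to\infty$, to*
$$m(z)=1+\frac1z-\frac1z\,\frac{d}{dz}\log\det\big(I+B+B^2\big),\tag{6}$$
*where $B$ is the integral operator on $L^2[0,z]$ with kernel*
$$B(s,t)=e^{-s}\sum_{0\le k\le n}\frac{s^n\,t^k}{n!\,k!}.$$

*Proof. Step 1: the lattice version as a transfer matrix.* For a half-integer $f$, cut the cylinder along the closed staircase
$$f+M,\ f,\ f+M+1,\ f+1,\ \dots,\ f+M-1,\ f+2M,\ f+M,$$
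and number its $L$ edges in this order. The next $M$ sites are squares attached along the edge pairs $(1,2),\dots,(2M-1,2M)$. An occupied square lets both strands pass, and an empty square applies $e_k$. Adding these squares gives the staircase of $f+M$, with the edge numbers rotated by one.

This step is a row whose odd tiles are of type II and whose even tiles are of type I with probability $1-\varepsilon$. The inverse function of $p$ is $\mu(t)=(1-\bar\zeta t)/(1-\zeta t)$, and $\omega/\mu(\varepsilon)=\mu(1-\varepsilon)$. The row is therefore $T(\omega)$, with $w_k=\omega$ for odd $k$ and $w_k=\mu(\varepsilon)$ for even $k$.

Consequently, $\nu_M=\nu(\omega)$ is the number of finite clusters per $M$ sites. It satisfies $0\le\nu_M\le M\varepsilon$, and the counting principle gives $\nu_M\to z\,m(z)$ for $\varepsilon=z/M$.

Put $\varrho=1-\varepsilon+\varepsilon^2$. The function $\tau$ is symmetric and homogeneous of degree zero, and $i\sqrt3\,\theta p=1-p+p^2$. Equation (2) thus becomes
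$$\nu_M=M(1-\varepsilon)-\frac{\varrho}{M+1}\,\frac{d}{d\varepsilon}\log\tau,\qquad\tau=|Z|^2.\tag{7}$$

*Step 2: evaluation of $Z$.* The Okada–Stroganov identity [20] concerns $2n$ variables $x_i,y_j$. It states that the determinant of their powers $0,1,3,4,\dots,3n-2$, divided by their Vandermonde determinant, equals
$$\pm\frac{\prod_{i,j}(x_i^2+x_iy_j+y_j^2)}{\Delta(x)\Delta(y)}\,\det\frac1{x_i^2+x_iy_j+y_j^2}.$$
For $n=M+1$, the leading coefficient in $y_n$ is $Z$, and the corresponding column of the determinant becomes a column of ones. We reduce this determinant by triangular operations, as in [21].

Substitute $x_i=\omega\mu(s_i)$ and $y_j=\mu(t_j)$, using
$$\mu(s)-\mu(t)=\frac{i\sqrt3\,(s-t)}{(1-\zeta s)(1-\zeta t)},\qquad x^2+xy+y^2=\text{const}\cdot\frac{(t-s)(1-s+st)}{(1-\zeta s)^2(1-\zeta t)^2}.$$
In the limit $s_i\to0$, $t_j\to\varepsilon$, we find that $Z$ is a constant times $[\varepsilon/(1-\zeta\varepsilon)]^{M(M+1)}$ times a determinant. Its rows are the Taylor coefficients in $s$ of orders $0,\dots,M$. Its columns are $(1-\zeta s)^{-2}$ and the first $M$ Taylor coefficients at $t=\varepsilon$ of $1/[(t-s)(1-s+st)]$.

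Multiplying all columns by $(1-\zeta s)(1-s+s^2)$ leaves the determinant unchanged. With $RF(s)=sF(1-1/s)$, they then take the form $(1-\bar\zeta R)F$, where
$$F=1\qquad\text{or}\qquad F=\frac{1-\zeta s}{t-s}=\zeta+\frac{1-\zeta t}{t-s}.$$
Column operations replace these $F$ by $(\varepsilon-s)^{-j}$ with $0\le j\le M$, and produce a factor $\pm(1-\zeta\varepsilon)^M$.

Now let $\xi=s/(s-\varepsilon)$, so that $(\varepsilon-s)^{-1}=(1-\xi)/\varepsilon$. Replace $F$ by $\xi^j$, and replace the coefficients in $s$ by those in $\xi$. Each of these two triangular changes gives a factor $\pm\varepsilon^{-M(M+1)/2}$. Direct substitution yields
$$-R\,\xi^j=\frac{\varepsilon\xi}{1-\xi}\Big(1+\frac{\varepsilon^2\xi}{1-\varrho\xi}\Big)^j.$$
The constant term vanishes, and the coefficient of $\xi^i$ for $1\le i,j\le M$ is
$$(B_M)_{ij}=\varepsilon\sum_{k\ge0}\binom jk\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^k\,\Pr\big[\mathrm{Bin}\big(i-1,\varepsilon(1-\varepsilon)\big)\ge k\big].\tag{8}$$
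Collecting the factors, we obtain $Z=\text{const}\cdot(1-\zeta\varepsilon)^{-M^2}\det(I+\bar\zeta B_M)$. Hence
$$\tau=\text{const}\cdot\varrho^{-M^2}\det(I+B_M+B_M^2).$$

*Step 3: the limit.* Inserting this into (7) gives
$$\frac d{d\varepsilon}\log\det(I+B_M+B_M^2)=\frac{M+\varepsilon(M^2-M)-(M+1)\nu_M}{\varrho}.\tag{9}$$
The determinant equals 1 at $\varepsilon=0$ and the right-hand side is bounded, so the determinant has no zero in $[0,1)$. Integrate (9) up to $\varepsilon=z/M$. By dominated convergence, the right-hand side tends to $\int_0^z[1+y-y\,m(y)]\,dy$.

By (8), the step function $\varepsilon^{-1}(B_M)_{\lceil s/\varepsilon\rceil,\lceil t/\varepsilon\rceil}$ is bounded by $(1-\varepsilon)^{-M}$ and converges pointwise to $B(s,t)$. Hadamard's inequality then gives convergence of the Fredholm series of $\det(I+\bar\zeta B_M)$. Therefore
$$\log\det(I+B+B^2)=\int_0^z[1+y-y\,m(y)]\,dy,$$
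and differentiation proves (6). ∎

Two elementary cases check the calculation. For $M=1$, Eq. (9) gives $\nu_1=\varepsilon^2(1-\varepsilon)/(1+\varepsilon+\varepsilon^2)$. This is the density of paths with $2,5,8,\dots$ nodes, which are exactly the paths with adjacency eigenvalue $-1$.

For small $z$, expanding the traces of the powers of $B$ gives
$$\log\det(I+B+B^2)=z+\frac{z^2}2-\frac{z^3}3+\frac{3z^4}8-\frac{3z^5}{10}+\frac{11z^6}{72}+O(z^7).$$
It follows that $m(z)=m_{\rm orb}(z)+\frac5{24}z^4+O(z^5)$. The correction is the leading density of five-node paths, since four spacings below $z$ with all consecutive sums above $z$ fill the volume $5z^4/24$.

### 4.2 Dependence of the weight on the connectivity radius

**Theorem 2.** *We have $m(z)\to3/8$ as $z\to\infty$. If $N\to\infty$ with $z\to\infty$ and $r\to0$, or with fixed irrational $r$, then $\dim K/N\to3/8$ in probability. If $r$ is fixed and rational, with denominator $L$ in lowest terms, the limit is*
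$$q_L=\frac38\cdot\frac{L^2-1}{L^2}\quad(L\text{ odd}),\qquad q_L=\frac38\cdot\frac{L^2+4}{L^2-1}\quad(L\text{ even}).$$

*Proof.* For rational $r$, layer $k+L$ coincides with layer $k$. The picture converges to a ring of $L$ layers carrying independent Poisson processes. One strand runs between any two adjacent layers, and each node applies $e_k$ to the two strands beside it.

As the height increases, the link pattern thus evolves with the generator $\sum_k(e_k-1)$. A node closes a loop exactly when its two strands are linked, and each loop adds one cluster. By the counting principle, the limit is the stationary probability $q_L$ that two given neighbors are linked.

For $L=2n$, this probability is $\frac32(n^2+1)/(4n^2-1)$, by a theorem of Fonseca and Zinn-Justin [12]; see also [13].

For odd $L$ we derive it from Lemma 2; closely related results and conjectures are in [18, 22]. Take $w_1=e^{2iu}$ and $w_k=1$ for $k\ge2$, and let $p=p(w_1)=2u/\sqrt3+O(u^2)$. At $u=0$, differentiating $T(w)\Psi=\Psi$ at $w=1$ shows that $\Psi$ is stationary for the above generator. Hence
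$$\nu(w_1)=(L-1)\,p\,q_L+O(u^2).$$
On the other hand, $Z$ is an irreducible character of $GL_L$. So $\log\tau=\text{const}-4Vu^2+O(u^4)$, where $V$ is the variance of the exponent of $w_1$ among its monomials. The standard expression for this variance in terms of the quadratic Casimir operator is
$$V=\frac1{L(L+1)}\Big[\sum_{\lambda\in\Lambda}(\lambda-\bar\lambda)^2-\frac{L(L^2-1)}{12}\Big]=\frac{(L-1)(5L^2+3)}{48L^2},$$
where $\bar\lambda$ is the mean of $\Lambda$. Equation (2) now gives $(L-1)q_L=L-1-6V$, which is the stated value.

In all remaining cases, any fixed number of layers become independent Poisson processes. The same happens on the ring as $L\to\infty$. By the counting principle, all these limits equal $\lim_Lq_L=3/8$. ∎

At large mean degree and small radius, $N/24$ modes are therefore missing from the orbit count to leading order. This is one ninth of the peak.

### 4.3 Extension of the eigenvectors

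**Theorem 3.** *There are constants $c,C>0$ such that, for $z\ge C$ and $Cz\le\ell\le N/10$,*
$$\langle D(\ell)\rangle\le C\,N\Big(\frac z\ell\Big)^2e^{-c\ell/z^2},\tag{10}$$
$$\Pr[D(\ell)<d]\le Ce^{-d/4}\qquad\text{for}\qquad d=c\,N\Big(\frac z\ell\Big)^2e^{-C\ell/z^2}.\tag{11}$$

The theorem has three immediate consequences.

- For $Cz\le\ell\le\min(z^2,N/10)$, the mean of $D(\ell)$ is at most of order $Nz^2/\ell^2$, and this order is attained with high probability whenever it is large. The sizes of the modes are scale-free in this range.
- For $C\le z\ll\sqrt N$, the localization length $\ell^*$ is of order $z^2\log(N/z^2)$ with high probability. There are then no system-spanning modes in an optimal basis.
- For $\sqrt N\ll z\le cN$, the number $D(N/10)$ is of order $z^2/N$ in probability.

*Proof.* On an arc of length at most $N/2$, the law of the nodes has a bounded density with respect to the Poisson law. Each event or variable estimated below depends only on such an arc, so we may use Poisson nodes.

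*Lower bound.* Let $n=\lceil\ell/z\rceil+6$ and $h=\min(n,z)$. The strip $0\le t<z$ over one half of the circle contains at least $cN/n^2$ disjoint blocks of $3n$ layers and height $h$. Divide each block into $3\times3$ equal cells. Call it *successful* if the central cell has a black horizontal crossing and the other eight cells contain a white circuit around it.

By (RSW) and the Harris inequality, the blocks are successful independently, each with probability at least $ce^{-Cn/h}$. A successful block encloses a non-winding cluster that fits into no arc of length $\ell$. Lemma 1 and the Chernoff bound give (11).

*Upper bound.* For an arc $U$, keep only the connections that lie inside $U$. Let $X(U)$ be the number of components that come within $2z$ of both ends. This number can only increase when $U$ is replaced by a subarc, and it is independent for disjoint arcs.

Cover the circle by $O(N/\ell)$ consecutive arcs of $n=\lfloor\ell/3z\rfloor$ layers. Every cluster that fits into no arc of length $\ell$ crosses one of them, and a winding cluster crosses all of them. Lemma 1 gives
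$$D(\ell)\le\sum_U\big(X(U)-1\big).\tag{12}$$
We will show that, for an arc of $n$ layers,
$$\langle X\rangle\le Cz/n\quad(C\le n\le z),\qquad\Pr[X\ge2]\le1-c\quad(n=\lfloor z\rfloor).\tag{13}$$
For $n\le z$, the first bound and (12) give (10). For $n>z$, we choose disjoint subarcs of $\lfloor z\rfloor$ layers, and apply the first bound to one of them and the second to the others. This gives $\langle(X-1)_+\rangle\le Ce^{-cn/z}$, and (10) follows again.

It suffices to prove (13) in the lattice version with $M$ large. Indeed, for fixed $z$ and $U$ the connections converge in distribution, and so do the crossing probabilities of the finitely many rectangles involved.

For the first bound, divide the heights modulo $z$ into $O(z/n)$ intervals of length at most $n/4$. A crossing path that starts in one of them either traverses $U$ within distance $n/4$ of that interval or leaves this band. In both cases it crosses one of a bounded number of rectangles with sides of order $n$ and height less than $z$. Different components give disjoint crossings. By (RSW) and the BK inequality, the number of disjoint crossings of each rectangle has bounded mean.

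For the second bound, let $\Omega$ be the part of the cylinder between two staircases lying inside $U$, a few layers from its ends. A *through-strand* is a strand that joins the two staircases. Every region that joins them is bounded by two sides of through-strands. So $X$ is at most the number of through-strands.

With probability at least $c$, a black path crosses $\Omega$ at heights in $[z/5,2z/5]$ and a white path crosses it at heights in $[3z/5,4z/5]$. There is then a through-strand between them. Call a through-strand *flat* if it stays at heights in $(0,z)$.

Fix a starting point on the first staircase, and condition on the strand from this point being a given flat through-strand $\Gamma$. This reveals only the squares visited by $\Gamma$. In the plane, $\Gamma$ and its shift bound a strip of height at most $2z$ that covers the rest of $\Omega$ exactly once. The two sides of $\Gamma$ have opposite colors, and the shift exchanges colors. Both boundaries therefore show the same color to the strip, say white.

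A second through-strand would have a black crossing of the strip along one of its sides. The diagonal of a revealed square borders $\Gamma$ directly, so it is white if it lies in the strip. The black crossing must thus use unrevealed squares only, and these are independent with their original law. Its conditional probability is at most that of a horizontal crossing of a planar rectangle with $z/2$ layers and height $2z$. By (RSW), this is at most $1-c$.

Hence $\Gamma$ is the only through-strand with conditional probability at least $c$. These uniqueness events are disjoint for different starting points. Summing over the starting points gives
$$\Pr[X\le1]\ge c\,\Pr[\text{a flat through-strand exists}]\ge c^2.\qquad∎$$

### 4.4 The funnel around the peak

**Theorem 4.** *For $0<\eta<1$, let $\mathcal N(\eta)$ be the number of eigenvalues of the AM with $0<|E-1|\le\eta$. Then*
$$\langle\mathcal N(\eta)\rangle\le1+CN\eta\,\big(\eta^c+z^{-c}+r^c\big).$$

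For large $z$ and small $r$, the density of states per node, averaged over this window, thus falls at least as a power of $\eta$ until it reaches a floor that is itself a small power of $1/z$ and $r$.

*Proof.* Let $\mathcal V$ be the span of the eigenvectors with $|E-1|\le\eta$. The functions $F$ with $\partial F\in\mathcal V$ form a space of dimension at least $\dim\mathcal V=\dim K+\mathcal N$. By (1), they satisfy
$$\|\delta F\|\le\eta\|\partial F\|\le2\eta\|F\|.$$
The matrix $\delta^T\delta$ is the Laplacian of the graph of gaps, and it has $\dim K+1$ zero eigenvalues. By the min-max principle, it has at least $\mathcal N-1$ nonzero eigenvalues not exceeding $4\eta^2$.

In a cluster of $n$ gaps, walk around a spanning tree, using each edge twice. Pulling a function back to this path of $2n-1$ vertices at most doubles its Dirichlet form and does not decrease its norm. The $j$-th nonzero eigenvalue of the cluster is therefore at least half that of the path, and hence at least $j^2/(2n^2)$. So the cluster contributes at most $\lfloor3\eta n\rfloor$ eigenvalues, and
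$$\mathcal N\le1+3\eta\cdot\#\{\text{gaps in clusters with at least }1/(3\eta)\text{ gaps}\}.$$

Let $b=c\min(\eta^{-1/2},z,1/r)$. The box of $2b$ layers and height $2b$ around a typical node maps injectively into one half of the circle. Apply (RSW) in dyadic annuli, and Chebyshev's inequality to the number of nodes in the box. With probability at least $1-Cb^{-c}$, the box contains fewer than $1/(3\eta)$ nodes and a circuit of the opposite color around the gap to the right of the chosen node. The cluster of that gap is then too small to be counted. ∎

## 5 Discussion and Conclusion

The level $E=1$ of the adjacency model is governed by critical percolation, although the graph is one-dimensional and no parameter is tuned. The second dimension is the position modulo the connectivity radius. Criticality holds because each node is both a cut for one color and a bridge for the other.

This changes the picture of [8] in three respects. First, orbits are only the smallest members of a scale-free family of modes, whose total weight is given exactly by (6) for all mean degrees, including those simulated there. Second, extended modes at $E=1$ are not merely a product of the diagonalization. The best possible basis has localization length of order $z^2\log(N/z^2)$, and system-spanning modes become unavoidable once $z\gg\sqrt N$, without the conservation law of the Laplace model. Third, the funnel has a geometric cause: an eigenvalue close to 1 but different from it requires a large cluster, and large clusters contain only a small fraction of the gaps.

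Our results concern the peak and its vicinity. They do not settle the localization of the modes with $E\ne1$, nor that of the Laplace model, for which a cluster mode is an eigenvector only if all nodes in its support have the same degree. The constants in Theorems 3 and 4 are not explicit. Finally, system-spanning refers here to spatial extent. The participation ratio of a cluster mode equals the number of its nonzero entries, and determining its exponent remains a problem in critical percolation.
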